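\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{athm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bla}{\mathcal{B}\mathit{la}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Map}{Map}

\title[Blanchfield and Seifert rigidity]{Blanchfield and Seifert rigidity in\\ high-dimensional boundary link theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The isotopy classification of high-dimensional boundary links by Seifert data has been confined to a stable range of dimensions, and involves an equivalence relation accounting for the choice of Seifert surface. For links with at least two components, both features disappear generically. In every dimension $n\geqslant4$, a Seifert surface of plumbing type with generic Seifert matrices is, up to isotopy, the only simply-connected Seifert surface of least homology for its boundary. Two such links are therefore isotopic if and only if the surfaces are, and they are classified by the homotopy type of a finite diagram of finite simply-connected complexes. The density of the generic matrices tends to $1$ exponentially in the Betti numbers. In the same sense, almost every simple odd-dimensional boundary link is determined, up to inverse, by its torsion in the algebraic $K$--theory of Blanchfield modules.
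\end{abstract}

\maketitle

\section*{Introduction}

Fix integers $\mu\geqslant2$ and $n\geqslant4$, and write $F$ for the free group with basis $z_1,\ldots,z_\mu$. A $\mu$--component boundary link has many Seifert surfaces, and correspondingly a Blanchfield $\Z[F]$--module is the covering of many Seifert $\Z$--modules. Sheiham \cite{Sh} and Ranicki and Sheiham \cite{RS} described the ambiguity in the algebra, by exhibiting Blanchfield modules as a category of fractions of Seifert modules. The main result here, Theorem~\ref{thm2}, is that for generic Seifert matrices the ambiguity can be removed in the topology itself: the link has a canonical Seifert surface.

\subsection*{Seifert surfaces}

Manifolds are $PL$ and oriented, submanifolds are locally flat, components are ordered, and isotopies are ambient. A \emph{Seifert surface} for a link $\ell\colon\bigsqcup_\mu S^n\subset S^{n+2}$ is a submanifold
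$$V=V_1\sqcup\cdots\sqcup V_\mu\subset S^{n+2}$$
with $V_i$ connected and bounded by the $i$th component of $\ell$. It is \emph{simply-connected} if each $V_i$ is. Such a surface exists precisely when the link group is freely generated by meridians (Guti\'errez \cite{Gu}). Its \emph{complexity} is
$$c(V)=\max_{p\text{ prime}}\ \sum_{i=1}^\mu\dim\widetilde H_*(V_i;\FF_p).$$

A link of dimension $2q-1$ is \emph{simple} if it has a Seifert surface with $(q-1)$--connected components. Liang \cite{Li} classified simple links for $q\geqslant3$ by Seifert matrices modulo congruences and enlargements, following Levine \cite{Le} for knots. Kreck and Su \cite{KS} treated $q=2$. Farber \cite{Fa2} classified the \emph{stable} links, for which the Seifert surface can be taken roughly $n/3$--connected, by equivalence classes of Seifert data in stable homotopy theory. Outside this range unstable invariants intervene, such as triple linking numbers of cycles on $V$. If the link group is unrestricted then even the trivial knot is algorithmically unrecognizable (Nabutovsky and Weinberger \cite{NW}).

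We make no connectivity assumption beyond $\pi_1(V_i)=1$, and use instead the following notion of plumbing type. An element of $\pi_k$ of a wedge of spheres is \emph{linear} if it is an integral combination of the inclusions of the $k$--spheres. A Seifert surface is \emph{quadratic} if each $V_i$ is homotopy equivalent to a wedge of simply-connected spheres in such a way that the class of $\partial V_i$ in $\pi_n(V_i)$ is a sum of Whitehead products of linear elements. This is a condition on the abstract manifolds $V_i$, and not on the embedding. It holds for boundary connected sums of punctured products $S^k\times S^{n+1-k}$ with any values of $k$ between $2$ and $n-1$. It also holds for the highly-connected Seifert surfaces of all simple links, and for $n=4$ whenever $V$ is simply-connected with torsion-free homology (Example~\ref{quadratic}).

\subsection*{Generic Seifert modules}

A \emph{Seifert module} over $\Z$ or a field is a f.g.\ free module $P=P_1\oplus\cdots\oplus P_\mu$ with an endomorphism $e$. Its \emph{face maps} are the $2\mu$ morphisms
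$$f_i^+=e|\colon P_i\to P,\qquad f_i^-=(e-1)|\colon P_i\to P.$$
A simply-connected Seifert surface with torsion-free homology determines a graded Seifert $\Z$--module with $P_i=\widetilde H_*(V_i)$, the face maps being induced by the two push-offs of $V_i$ into the complement. The intersection pairing $J=\bigoplus J_i$ satisfies
\begin{equation}\label{adjoint}
J(ex,y)+J(x,ey)=J(x,y).
\end{equation}
We need three conditions on Seifert modules.
\begin{itemize}
\item[(i)] A Seifert module over a field is \emph{taut} if each face map is injective and the images of any $2\mu-1$ of them span $P$. A Seifert $\Z$--module is \emph{taut} if it is taut modulo every prime.
\item[(ii)] A Seifert $\Z$--module is \emph{generic} if it is taut, the $P_i$ have the same nonzero rank, and any $\mu$ of the face maps sum to an isomorphism over $\Q$.
\item[(iii)] A Seifert $\Z$--module of rank $>1$ is \emph{irreducible} if it is simple modulo every prime and simple over $\overline\Q$. Here submodules are required to be invariant under $e$ and the projections onto the $P_i$.
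\end{itemize}

Fix graded f.g.\ free abelian groups $P_i\neq0$ in degrees $2,\ldots,n-1$, with rank $d_k$ in degree $k$ independent of $i$. Fix also unimodular graded-symmetric pairings $J_i$ between the degrees $k$ and $n+1-k$, even in the middle degree. The graded endomorphisms $e$ satisfying \eqref{adjoint} form an affine lattice $\A\cong\Z^N$, the set of all systems of Seifert matrices with these intersection pairings. Densities in $\A$ are taken along the cubes $[-R,R]^N$ as $R\to\infty$. Let $m$ be the least nonzero $d_k$. Section~\ref{density} establishes:

\begin{athm}\label{thm1}
{\rm(i)} Every element of $\A$ is realized by a quadratic Seifert surface.

{\rm(ii)} For $m\geqslant3$ the generic elements of $\A$ have density at least
$$1-2\mu n\sum_p p^{1-(\mu-1)m}.$$

{\rm(iii)} If $P$ is concentrated in the middle degree and $m\geqslant2\mu+4$, the irreducible elements have density at least
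$$1-16^\mu(m+1)^{2\mu}\sum_p p^{\mu-m/2}.$$
\end{athm}

Both bounds tend to $1$ exponentially fast in $m$. For $\mu=1$ tautness says that $e(1-e)$ is invertible over $\Z$. This is the condition for a simply-connected $V$ to be a fibre of the knot (cf.\ Browder and Levine \cite{BL}), and it has density $0$.

\subsection*{Rigidity}

The \emph{Seifert diagram} of $V$ consists of the manifolds $V_i$, a simply-connected manifold $U$ obtained from their complement, and the $2\mu$ inclusions $V_i\to\partial U$ (Definition~\ref{diagram}). Section~\ref{rigidity} uses the algebra of Section~\ref{taut} to obtain:

\begin{athm}\label{thm2}
Let $V\subset S^{n+2}$ be a quadratic Seifert surface with generic Seifert module.

{\rm(i)} Every simply-connected Seifert surface $V'$ for the link $\partial V$ has $c(V')\geqslant c(V)$, with equality if and only if $V'$ is isotopic to $V$.

{\rm(ii)} If $V''$ is any other quadratic Seifert surface with generic Seifert module, the following are equivalent:
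\begin{itemize}
\item[(a)] the links $\partial V$, $\partial V''$ are isotopic,
\item[(b)] the surfaces $V$, $V''$ are isotopic,
\item[(c)] the Seifert diagrams of $V$, $V''$ are homotopy equivalent.
\end{itemize}
\end{athm}

The isotopy in (i) is allowed to move the link, and no identification of the link group with $F$ is part of the data.

For knots the uniqueness in (i) is familiar as a property of fibres. For links it is the typical behaviour. Since $V$ has a spine of codimension $\geqslant3$, the theorem converts a problem in codimension $2$ into one of the kind studied by Haefliger \cite{Ha}. Every linking invariant of the handles of $V$, stable or not, becomes an invariant of the link, up to the homeomorphisms of $V$. Example~\ref{borromean} illustrates this.

\begin{rem}
The theorem does not classify all the links with free group. The quadratic hypothesis is used in the proof, and we do not know if it can be omitted. The densities refer to the Seifert matrices; once these are generic the embedding of $V$ is arbitrary.
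\end{rem}

\subsection*{Algebraic $K$--theory}

Let $\ell$ be a simple link of dimension $2q-1$, with a basis of meridians chosen for its group. The $q$th homology $M$ of the universal cover of the complement belongs to the category $\Bla(\Z)$ of Blanchfield modules of \cite{RS}. The \emph{torsion} of $\ell$ is
$$\tau(\ell)=(-1)^q[M]\in K_0(\Bla(\Z)).$$
It is identified in \cite[Section 5]{RS} with a noncommutative determinant of $1-e+ez$, so it is a version of the Alexander polynomial. Related invariants were defined by Farber \cite{Fa3} and by Garoufalidis and Kricker \cite{GK}. The torsion appears in \cite{RS} as one part of the complete invariant of Liang. It turns out that it is usually all of it, apart from a sign. Write $-\ell$ for the link obtained by reversing the orientations of both $\ell$ and $S^{2q+1}$. Section~\ref{torsion} contains the proof of:

\begin{athm}\label{thm3}
Let $q\geqslant3$, and let $\ell$ bound a $(q-1)$--connected Seifert surface in $S^{2q+1}$ with irreducible Seifert module.

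{\rm(i)} Any simple link $\ell'$ with $\tau(\ell')=\tau(\ell)$ is isotopic to $\ell$ or to $-\ell$.

{\rm(ii)} If $\ell'$ satisfies the same hypothesis as $\ell$ and is boundary cobordant to $\ell$, then it is isotopic to $\ell$.
\end{athm}

For $\mu=1$ the simple knots with a given irreducible Alexander polynomial are instead counted by class numbers \cite{Le,Tr}, which can be arbitrarily large.

\section{Taut Seifert modules}\label{taut}

In this section Seifert modules are over a field.

\subsection{Coverings and the Cayley tree}

Let $G$ be the Cayley tree of $F$, with an edge from $g$ to $gz_i$ for each $g\in F$ and each $i$. Deleting an edge leaves two \emph{half-trees}. Given a Seifert module $P$, place a copy of $P$ at each vertex and a copy of $P_i$ on each edge $(g,gz_i)$, mapped by $f_i^-$ to the initial vertex and by $f_i^+$ to the terminal one. The colimit of this system is the \emph{covering}
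$$M=B(P)=\coker(1-e+ez\colon P[F]\to P[F])$$
of \cite{Sh,RS}, where $z$ acts as $z_i$ on $P_i[F]$. The morphism $1-e+ez$ is injective \cite[Section 3]{RS}.

Write $M_v$, $M_a$ for the images in $M$ of the modules at a vertex $v$ and an edge $a$, and $M_T=\sum_{v\in T}M_v$ for a subtree $T$. If $H,H'$ are the half-trees of $a$ then $M$ is the pushout of the colimits over $H$ and $H'$ along the module at $a$. Hence
\begin{equation}\label{meet}
M_H\cap M_{H'}=M_a.
\end{equation}
If $P$ is taut then the vertex and edge modules inject into $M$. Also, applying the spanning condition repeatedly shows that for every $R$
\begin{equation}\label{far}
M_H=\sum\{M_b\mid b\text{ an edge of $H$ at distance $>R$ from }a\}.
\end{equation}

The next statement is a form of Farber's theorem on the minimal lattice of a link module \cite{Fa1}; the case $\mu=1$ goes back to Trotter \cite{Tr}. We include a proof because Section~\ref{rigidity} repeats it with spaces in place of modules.

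\begin{proposition}\label{local}
Let $P$ be taut, let $P'$ be any Seifert module, and let $\phi\colon M=B(P)\to M'=B(P')$ be a morphism.

{\rm(i)} For all edges $a$ and vertices $v$ we have $\phi(M_a)\subseteq M'_a$ and $\phi(M_v)\subseteq M'_v$.

{\rm(ii)} If $P'$ is taut and $\phi$ is an isomorphism then $P\cong P'$.
\end{proposition}

\begin{proof}
(i) By equivariance there is $R$ such that each $\phi(M_b)$ lies in $M'_T$, with $T$ the $R$--neighbourhood of $b$. By \eqref{far}, $\phi(M_H)\subseteq M'_H$ for every half-tree $H$. Now \eqref{meet} gives the assertion for edges, and $M_v$ is spanned by the $M_a$ with $a\ni v$.

(ii) By (i) for $\phi$ and $\phi^{-1}$ there are isomorphisms $P_i\cong P'_i$ and $P\cong P'$ commuting with the face maps. Since $f_i^+-f_i^-$ is the inclusion of $P_i$, these constitute an isomorphism of Seifert modules.
\end{proof}

\subsection{Change of basis}

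Different Seifert surfaces for one link may determine different bases of its group. A generic module singles out one basis. The proof uses submodularity of cuts, in the manner of Dunwoody \cite{Du}.

\begin{proposition}\label{basis}
Let $P$ be the rationalization of a generic Seifert $\Z$--module, with $\dim P_i=d$. Let $z'_1,\ldots,z'_\mu$ be a basis of $F$ with $z'_i$ conjugate to $z_i$. Let $P'$ be a Seifert $\Q$--module whose covering, formed using this basis, is isomorphic to $M=B(P)$. Then $\dim P'_i\geqslant d$ for all $i$. If equality holds for all $i$, there is $g\in F$ with $z'_i=gz_ig^{-1}$ for all $i$.
\end{proposition}

\begin{proof}
Let $\partial F$ be the space of ends of $F$, and $\partial H$ the set of ends of a half-tree $H$. For an open and closed subset $E\subseteq\partial F$ put
$$M_E=\sum_{\partial H\subseteq E}M_H,\qquad\kappa(E)=\dim(M_E\cap M_{E^c}).$$
The complement of a finite subtree $T$ consists of half-trees $H_a$, one for each edge $a$ leaving $T$. Say that $T$ \emph{defines} $E$ if $E=\bigcup_{a\in S}\partial H_a$ for a set $S$ of these edges. Any large enough $T$ does so, and then $M_E=\sum_{a\in S}M_{H_a}$ by \eqref{far}. The face maps being injective, $M/M_T=\bigoplus_aM_{H_a}/M_a$. Consequently
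$$\kappa(E)=\dim\Bigl(\sum_{a\in S}M_a\cap\sum_{a\notin S}M_a\Bigr)=\dim\sum_{a\in S}M_a+\dim\sum_{a\notin S}M_a-\dim M_T.$$
It follows that
$$\kappa(E_1)+\kappa(E_2)\geqslant\kappa(E_1\cap E_2)+\kappa(E_1\cup E_2).$$
If $T$ is a single vertex, genericity gives $\kappa(E)=d\min(|S|,2\mu-|S|)$. In particular $\kappa(\partial H)=d$.

We claim that $\kappa(E)\geqslant2d$ whenever $E\neq\emptyset,\partial F$ and $E$ is not of the form $\partial H$. Use induction on the least number of vertices of a tree $T$ defining $E$. The case of one vertex has just been dealt with. Otherwise let $v$ be a leaf of a smallest $T$, and let $H\ni v$ be the half-tree cut off by the edge of $T$ at $v$. The set $\partial H$ meets both $E$ and $E^c$, since $T\setminus\{v\}$ does not define $E$. So does its complement, since $\{v\}$ does not define $E$. Now $\partial H$ consists of $2\mu-1\geqslant3$ branches at $v$. Interchanging $E$ and $E^c$ if necessary, $E$ contains at least $2$ and at most $2\mu-2$ of them, so $\kappa(E\cap\partial H)\geqslant2d$. The proper subset $E\cup\partial H$ is defined by $T\setminus\{v\}$, so $\kappa(E\cup\partial H)\geqslant d$. Therefore $\kappa(E)\geqslant2d+d-d$, proving the claim.

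Identify the two coverings, and let $G'$ be the Cayley tree of the new basis. An edge $a'$ of $G'$, with half-trees $K,K'$, partitions $\partial F$ into open and closed sets $E,E^c$. The vertex set of $K$ differs from that of $\bigcup_{a\in S}H_a$ by a finite set. So \eqref{far} gives $M_E\subseteq M'_K$, as in Proposition~\ref{local}, and likewise $M_{E^c}\subseteq M'_{K'}$. By \eqref{meet}
$$\dim M'_{a'}\geqslant\kappa(E)\geqslant d.$$
If all $\dim P'_i=d$, every edge of $G'$ partitions $\partial F$ in the same way as some edge of $G$. This defines an equivariant injection of edge sets. It is a bijection, since each set is free with $\mu$ orbits. A tree with all valences $\geqslant3$ can be recovered from the sets $\partial H$, ordered by inclusion, so there is an equivariant isomorphism $G'\cong G$. If it sends $1$ to $g$ then $\{z_i'^{\pm1}\}=g\{z_i^{\pm1}\}g^{-1}$, and abelianizing shows that $z'_i=gz_ig^{-1}$.
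\end{proof}

\section{Counting Seifert matrices}\label{density}

Regard $\A$ as the set of integer points of affine $N$--space over $\Z$. We use the sieve of Ekedahl \cite{Ek} in the following form (see also Poonen and Stoll \cite[Lemmas 20, 21]{PS}).

\begin{proposition}[Ekedahl]\label{sieve}
Let $Z$ be a closed subscheme of affine $N$--space over $\Z$ whose fibre over $\Q$ has codimension $\geqslant2$. For each prime $p$ let $S_p\subseteq Z(\FF_p)$. The points of $\Z^N$ whose reduction avoids $S_p$ for every $p$ have density $\prod_p(1-|S_p|/p^N)$.
\end{proposition}

The codimension condition holds if $|Z(\FF_t)|\leqslant Ct^{N-2}$ for a constant $C$ and all finite fields $\FF_t$, by the Lang--Weil estimates.

\begin{proof}[Proof of Theorem~\ref{thm1}]
(i) This is the construction of Kervaire \cite{Ke}, as adapted to links in \cite{Li,Ko}. The middle degree is realized by $(q-1)$--connected handlebodies, with $n=2q-1$. Degrees $k<n+1-k$ are realized by boundary connected sums of punctured copies of $S^k\times S^{n+1-k}$, the linking numbers of the $k$--handles with the $(n+1-k)$--handles being freely adjustable. The boundary connected sum of all these is quadratic, by Example~\ref{quadratic}.

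(ii) Let $\pi_i$ be the projection onto $P_i$. The spanning condition for tautness says that $\pi_ie$ and $\pi_i(1-e)$ map onto $P_i$ for all $i$. By \eqref{adjoint} these are adjoint to $(1-e)|P_i$ and $e|P_i$. Thus a point of $\A$ over a field is taut as soon as its face maps are injective, and the non-taut points form a closed subscheme $Z$.

Choose $e$ uniformly at random over $\FF_t$, and fix $x\neq0$ of degree $k$. Then $ex$ is uniformly distributed on an affine subspace of codimension $\leqslant1$ in the degree $k$ part of $P$. Indeed, outside the middle degree $e$ is unconstrained in degree $k$. In the middle degree any alternating form can be added to $J(-,e-)$. So the probability that $ex\in\{0,x\}$ for some nonzero homogeneous $x$ in some $P_i$ is at most
$$\sum_{d_k\neq0}2\mu\,t^{d_k}\,t^{1-\mu d_k}\leqslant2\mu n\,t^{1-(\mu-1)m}.$$
Proposition~\ref{sieve} gives the stated bound for the taut points.

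It remains to see that the determinant of any $\mu$ of the face maps is not identically zero on $\A\otimes\Q$, since its zeros then have density $0$. Let $I_j$ be the set of $i$ for which $j$ of the two maps $f_i^\pm$ are chosen, so that $|I_2|=|I_0|$. Up to sign, the determinant is that of the block of $e-\lambda$ with columns $I_2\cup I_1$ and rows $I_0\cup I_1$, where $\lambda$ is $0$ or $1$ on each $P_i$. Match each $i\in I_2$ with some $i'\in I_0$. Take $e=\frac12+u-u^*$, where $u$ is a sum of graded isomorphisms $P_i\otimes\Q\to P_{i'}\otimes\Q$ and $u^*$ is its $J$--adjoint. The block is then invertible.

(iii) Work over $\FF_t$, with $\dim P_i=m$. For a subspace $Q=\bigoplus Q_i$ with $Q_i\subseteq P_i$ put
$$a_i=\dim Q_i,\quad b_i=m-a_i,\quad s_i=\dim(Q_i\cap Q_i^\perp),$$
and let $a,b,s$ be their sums over $i$. The subspace is a submodule if and only if $J(-,e-)$ vanishes on $Q^\perp\times Q$. The image of $Q^\perp\otimes Q$ in $\Lambda^2P$ has dimension $ab-s(s+1)/2$. So this happens with probability at most $t^{-ab+s(s+1)/2}$.

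To count the $Q_i$ with given $a_i,s_i$, first choose the totally isotropic subspace $L=Q_i\cap Q_i^\perp$, in at most $4t^{ms_i-s_i(s_i-1)/2-s_i^2}$ ways. Then choose $Q_i/L\subseteq L^\perp/L$, in at most $4t^{(a_i-s_i)(b_i-s_i)}$ ways. The product is $16t^{a_ib_i-s_i(s_i-1)/2}$. The expected number of submodules with given $a_i,s_i$ is therefore at most $16^\mu t^x$, where
$$x=-\nu+\tfrac12\sum_{i\neq j}s_is_j+s,\qquad\nu=\sum_{i\neq j}a_ib_j.$$
We have $s_is_j\leqslant a_ib_j$, and $\nu\geqslant a_ib_j+a_jb_i\geqslant m\min(a_i,b_i)\geqslant ms_i$ for $i\neq j$. If $Q\neq0,P$ then also $\nu\geqslant m$. Hence
$$x\leqslant-\nu(1/2-\mu/m)\leqslant\mu-m/2.$$
So the expected number of proper nonzero submodules is at most $16^\mu(m+1)^{2\mu}t^{\mu-m/2}$.

Since $\mu-m/2\leqslant-2$, the scheme of pairs $(e,Q)$ with $Q$ a proper nonzero submodule has fibres of dimension $\leqslant N-2$ over $\operatorname{Spec}\Z$. It is proper over affine $N$--space. Its image $Z'$ is thus closed, with fibres of codimension $\geqslant2$. Apply Proposition~\ref{sieve}, with $S_p\subseteq Z'(\FF_p)$ the set of non-simple points. The integer points which are not simple over $\overline\Q$ lie on $Z'$, and have density $0$.
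\end{proof}

\section{Rigidity of Seifert surfaces}\label{rigidity}

\subsection{Seifert diagrams}

Let $V$ be a simply-connected Seifert surface for $\ell$. Join a point to the components of $\ell$ by $\mu$ arcs which form a tree and otherwise miss $V$. Let $X$ be the closed complement of a regular neighbourhood of the union of $\ell$ and this tree. The neighbourhood and its intersection with $V$ are of a standard form, independent of the link. In particular $\partial X=\#_\mu S^1\times S^n$. We write $V_i$ also for $V_i\cap X$, so that $\partial V_i$ is a copy of $S^n$ in the $i$th summand.

\begin{definition}\label{diagram}
(i) Let $U$ be $X$ cut along $V$. Its boundary is the union of two \emph{faces} $f_i^\pm(V_i)$ for each $i$, and a copy $\Sigma$ of $S^{n+1}$ with $2\mu$ open discs removed. The \emph{Seifert diagram} of $V$ is the system $f_i^\pm\colon V_i\to U$.

(ii) A \emph{homotopy equivalence} of Seifert diagrams consists of homotopy equivalences $g_i\colon V'_i\to V_i$ and $g\colon U'\to U$ with $gf_i'^\pm=f_i^\pm g_i$, which agree on $\partial V'_i$ and $\Sigma'$ with an orientation-preserving identification of the standard neighbourhoods.
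\end{definition}

By van Kampen's theorem $U$ is simply-connected. So $\pi_1(X)$, which is the link group, is free on the meridians determined by the arcs. By Alexander duality $X$ has the homology of a wedge of circles, so
$$f^+-f^-\colon\bigoplus_i\widetilde H_*(V_i)\to\widetilde H_*(U)$$
is an isomorphism. The Seifert module is defined by $e=(f^+-f^-)^{-1}f^+$; with field coefficients no hypothesis on torsion is needed. By Mayer--Vietoris its covering is the reduced homology of the universal cover $\widetilde X$. This lies in degrees $2,\ldots,n-1$, where it agrees with the homology of the universal cover of $S^{n+2}\setminus\ell$.

\begin{example}\label{quadratic}
The boundary of a punctured product of two spheres is their Whitehead product, and boundary classes add under boundary connected sum. This gives the first examples of quadratic surfaces. For $n=4$ they include every simply-connected $V$ with torsion-free homology, by Smale's classification of spin $5$--manifolds \cite{Sm}.

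Next let $n=2q-1$, with $V_i$ $(q-1)$--connected and so a wedge of $q$--spheres. The collapse map from $S^{n+2}$ to the suspension of $V_i/\partial V_i$ has degree one, so the boundary class suspends to zero. The kernel of suspension on $\pi_{2q-1}$ of a wedge of $q$--spheres is generated by Whitehead products of the inclusions. Hence $V$ is quadratic.
\end{example}

The following is proved by the method of Browder \cite{Br}, using only simply-connected surgery \cite{Wa}.

\begin{proposition}\label{surgery}
Simply-connected Seifert surfaces with homotopy equivalent Seifert diagrams are isotopic.
\end{proposition}

\begin{proof}
Glueing gives a homotopy equivalence $h\colon X'\to X$, which is a homeomorphism on the boundary. Using collars, make it transverse to $V$ with $h^{-1}(V)=V'$. The space $X/\partial X$ is simply-connected, so by duality it is homotopy equivalent to $S^{n+2}\vee\bigvee_\mu S^{n+1}$, with spheres corresponding to $[X]$ and the $[V_i]$. As $n+1\geqslant5$,
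$$[X/\partial X,G/PL]=L_{n+2}(\Z)\oplus\bigoplus_\mu L_{n+1}(\Z).$$
An element vanishes if its simply-connected surgery obstructions along the $V_i$ and on $X$ vanish. So $h$ is normally cobordant to the identity, relative to the boundary.

Make the normal cobordism transverse to $V\times[0,1]$. It is divided into normal maps $N_i\to V_i\times[0,1]$ and $N\to U\times[0,1]$. It can be altered by any map from the suspension of $X/\partial X$ to $G/PL$, so the obstructions of the $N_i$ in $L_{n+2}(\Z)$ can be made zero. Do surgery on the $N_i$, and on their bicollars, to make them $h$--cobordisms. Remove the obstruction of $N$ in $L_{n+3}(\Z)$ by connected sum with a closed Milnor or Kervaire manifold, and make $N$ an $h$--cobordism too.

All these cobordisms have dimension $\geqslant6$. The $h$--cobordism theorem, applied first to the $N_i$ and then to $N$, gives a homeomorphism $(X',V')\to(X,V)$ agreeing with $h$ on the boundary. It extends to an orientation-preserving homeomorphism of $S^{n+2}$ taking $V'$ to $V$, and any such is isotopic to the identity.
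\end{proof}

\subsection{Tracks and retractions}

Maps and homotopies will be pointed. Choose a wedge of circles in $\partial X$, with vertex in $\Sigma$, whose $i$th circle meets $\partial V$ in one point of $\partial V_i$. It gives a tree in $\Sigma$, which we collapse to serve as the base point of $U$ and of its faces.

\begin{definition}
Let $W$ be a complex with a class $\omega\in\pi_n(W)$, and let $\phi\colon W\to Z$ be a map to a simply-connected space. The \emph{track} of a self-homotopy of $\phi$ is its image under
$$\omega^*\colon\pi_1(\Map_*(W,Z),\phi)\to\pi_1(\Omega^nZ,\phi\omega)\cong\pi_{n+1}(Z).$$
Write $I(\phi)\subseteq\pi_{n+1}(Z)$ for the group of tracks. If $W$ is a manifold bounded by $S^n$, the class $\omega$ is understood to be the boundary.
\end{definition}

Tracks are natural in $W$ and $Z$, and additive in $\omega$. If $W=\bigvee W_j$ and $\omega$ is a sum of classes from the $W_j$, then $I(\phi)=\sum I(\phi|W_j)$. By the homotopy extension property, two extensions of $\phi$ over $W\cup_\omega e^{n+1}$ are homotopic if and only if their difference element belongs to $I(\phi)$ (Barcus and Barratt \cite{BB}).

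Until the end of the proof of Theorem~\ref{thm2}, $V$ is quadratic with generic Seifert module.

\begin{lemma}\label{retract}
For each face $W$ of $U$ there is a retraction $r\colon U\to W$ such that
$$I(\phi r|W_1)\subseteq I(\phi)$$
for every other face $W_1$ and every map $\phi\colon W\to Z$.
\end{lemma}

\begin{proof}
Let $D=\partial U\setminus\operatorname{int}W$, with inclusion $f\colon D\to U$. It is the boundary connected sum of the other faces. So it is a wedge of spheres, and its boundary class $\omega_D$ is a sum of Whitehead products of linear elements. We must arrange that $I(\phi rf)\subseteq I(\phi)$.

By tautness $f_*$ is onto in homology, and $H_*(W)\to H_*(U)$ is injective. After a linear change of basis
$$D\simeq D_0\vee\bigvee_jS_j,$$
where the classes $y_j$ of the spheres $S_j$ form a basis of $\ker f_*$, and $f|D_0$ is a homotopy equivalence. Let $y_j^*$ be the cohomology class which is $1$ on $y_j$ and $0$ on the other spheres of $D$. Let $x_j\in H_*(D)$ be its Poincar\'e dual, regarded as a linear element. The coboundaries of the $y_j^*$ form a basis of $H^*(U,D)$. Lefschetz duality $H^*(U,D)\cong H_{n+2-*}(U,W)$ takes them to the classes $\pm f_*x_j$. So the inclusion of $W$ and the maps $fx_j$ define a homotopy equivalence
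$$W\vee\bigvee_jS^{|x_j|}\to U.$$
Collapsing the spheres gives a retraction $r$ with $rfx_j=0$ for all $j$.

Put $\psi=\phi r$. Since $f|D_0$ is a homotopy equivalence, the self-homotopies of $\psi f$ are generated by those which extend to $U$ and those which move only one sphere $S_j$. The tracks of the first kind lie in $I(\phi)$, because $\partial D=\partial W$.

One of the second kind has the form $(\psi f\vee\beta)\nabla$. Here $\nabla\colon D\to D\vee S'$ is the pinch map sending $y_j$ to $y_j+y'$, and $\beta$ is a loop of maps $S'\to Z$ based at the constant map. Whitehead products are bilinear, and their coefficients in $\omega_D$ give the cup products of $D/\partial D$. Hence
$$\nabla\omega_D=\omega_D\pm[x_j,y']+k[y',y']$$
for some integer $k$. The first term has track zero, as the homotopy is constant on $D$. So has the second: since $\psi fx_j=0$, the loop of maps on $S^{|x_j|}\vee S'$ can be deformed to factor through the projection onto $S'$, which kills the Whitehead product. The third has track zero because $[y',y']$ suspends to zero.
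\end{proof}

The wedge of circles in $\partial X$ lifts to a copy of the Cayley tree $G$ in $\widetilde X$. Put $Y=\widetilde X/G$, a pointed $F$--space homotopy equivalent to $\widetilde X$. It is a union of copies $U_v$ of $U$, one for each vertex, meeting along copies $V_a$ of the $V_i$, one for each edge. For a subtree $T$ put
$$Y_T=\bigcup_{v\in T}U_v,\qquad I_T=\sum_{a\text{ meets }T}I(V_a\to Y_T)\subseteq\pi_{n+1}(Y_T).$$
Retract each $U_v$ with $v\notin T$ onto the face nearest to $T$, using Lemma~\ref{retract}, and iterate. This defines a retraction $r_T\colon Y\to Y_T$. The lemma gives $I(r_T|V_a)\subseteq I_T$ for all $a$, by induction on the distance from $a$ to $T$. Therefore
\begin{equation}\label{tracks}
(r_T)_*(I_G)\subseteq I_T.
\end{equation}
We also regard $r_T$ as a self-map of $Y$. If $H,H'$ are the half-trees of $a$, then $r_a=r_Hr_{H'}$ retracts $Y$ onto $V_a$. The retraction $r_v$ onto $U_v$ is the composite of the $r_H$ over the $2\mu$ half-trees $H\ni v$ cut off by the edges at $v$.

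\subsection{Compressing a second Seifert surface}

Let $V'$ be any simply-connected Seifert surface for $\ell=\partial V$, and let $d$ be the rank of $\widetilde H_*(V_i)$. Proposition~\ref{basis} gives $\dim\widetilde H_*(V'_i;\Q)\geqslant d$, so that
$$c(V')\geqslant\mu d=c(V).$$
Assume from now on that $c(V')=c(V)$. Then each $\widetilde H_*(V'_i)$ is free of rank $d$, and the bases of the link group determined by $V$ and $V'$ are conjugate.

We may now isotope $V'$ so that \emph{the two surfaces have the same $X$, and the same boundary in $\partial X$}. First make them agree near $\ell$, which is possible since $[S^n,S^1]=0$. The centralizer of $z_i$ is generated by $z_i$. So after rotating $V'$ about the components of $\ell$ a suitable number of times, the two trees of arcs are homotopic relative to their ends. They are then isotopic, by general position.

Thus $Y$ has a second decomposition, into subspaces $U'_v$ and $V'_a$ indexed by the same tree. Write $\iota$ for all inclusions into $Y$.

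\begin{proposition}\label{compress}
The maps $r_a\iota\colon V'_a\to V_a$ and $r_v\iota\colon U'_v\to U_v$ are homotopy equivalences. As maps into $Y$ they are homotopic to $\iota$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{local} to the identity of $\widetilde H_*(Y;\FF_p)$. The image of $\widetilde H_*(V'_a;\FF_p)$ contains $\widetilde H_*(V_a;\FF_p)$. Both spaces have dimension $d$, so the first maps isomorphically onto the second. The same holds for $U'_v$ and $U_v$, and for every $p$. Whitehead's theorem gives the first assertion. It also follows that the $V'_a$ are wedges of spheres, and that the Seifert module of $V'$ is taut.

The wedge of any $2\mu-1$ faces of $U'_v$ therefore maps onto the homology of $U'_v$. Choosing spheres in the wedge which map to a homology basis shows that this map has a homotopy section.

Fix a half-tree $H$. Call $V'_a$ or $U'_v$ \emph{good} if $\iota\simeq r_H\iota$ on it. By compactness and equivariance $V'_a\subseteq Y_H$ for all $a$ far enough inside $H$, and these $V'_a$ are good. Suppose that $v\in H$, and that the $2\mu-1$ faces of $U'_v$ leading further into $H$ are good. The homotopy section shows that $U'_v$ is good, and hence so is its remaining face. Working inwards, $U'_v$ is good for all $v\in H$, and $V'_a$ is good for all $a$ meeting $H$. Since $r_a$ and $r_v$ are composites of such maps $r_H$, the second assertion follows.
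\end{proof}

\subsection{The top cell}

Apply Proposition~\ref{compress} to the vertex $1$ and the edges $a_i=(1,z_i)$. We obtain homotopy equivalences
$$g\colon U'\to U,\qquad g_i\colon V'_i\to V_i,$$
with $g_i$ the identity on the boundary. Translate them over the whole tree. The maps $gf_i'^\pm$ and $f_i^\pm g_i$ are homotopic in $Y$, both being homotopic to the inclusion. So they are homotopic in the retract $U$.

Let $\gamma\colon\partial U'\to U$ be the identity on $\Sigma$, and $f_i^\pm g_i$ on the faces. Up to homotopy $\partial U'=W'\cup_\omega e^{n+1}$, where $W'$ is the wedge of the faces and $\omega$ is the sum of their oriented boundaries. We know that $\gamma\simeq g$ on $W'$. There remains an obstruction on the top cell.

\begin{proposition}\label{top}
The $g_i$ can be changed by homotopies, so that they are again the identity on the boundary and $\gamma\simeq g|\partial U'\colon\partial U'\to U$.
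\end{proposition}

\begin{proof}
Deform $g|\partial U'$ in $U$ to agree with $\gamma$ on $W'$. Let $\delta\in\pi_{n+1}(U)$ be the difference element, and $\delta_v\in\pi_{n+1}(U_v)$ its translates. It suffices to achieve $\delta_v\in I_{\{v\}}$. Indeed, this is the group of tracks of $\gamma|W'$, since the $g_i$ are homotopy equivalences preserving the boundary classes.

Choose a homotopy in $Y$ from $\iota|V'_{a_i}$ to $g_i$. It restricts to a self-homotopy on $\partial V'_{a_i}=S^n$, which defines $c_{a_i}\in\pi_{n+1}(Y)$. Translate to get a homotopy and a class $c_a$ for each edge. Extend the homotopies on the faces of $U'_v$ over $\partial U'_v$. They deform $\iota$ to a map which agrees with $\gamma$ on $W'$, with difference element $\sum_{a\ni v}\pm c_a$, the signs being those of the faces in $\omega$. But $\iota\simeq g$ on $U'_v$. So for every vertex $v$
\begin{equation}\label{flow}
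\sum_{a\ni v}\pm c_a=\iota_*\delta_v\quad\text{in }C=\pi_{n+1}(Y)/I_G.
\end{equation}

By \eqref{tracks} each $r_H$ induces an endomorphism $\rho_H$ of $C$. Let $H$ be one of the half-trees of an edge $b$. We have $(1-\rho_H)\iota_*\delta_v=0$ for all $v\in H$. We also have $(1-\rho_H)c_a=0$ for all $a$ far enough inside $H$, by compactness and equivariance. By \eqref{flow}, if $(1-\rho_H)c_a=0$ for all but one of the edges at $v\in H$, then it holds for the last. Working inwards gives $c_b=\rho_Hc_b$. The same applies to the other half-tree. So in $C$ the class $c_b$ equals $(r_b)_*c_b$, which comes from $\pi_{n+1}(V_b)$.

Choose $c'_i\in\pi_{n+1}(V_i)$ with image $c_{a_i}$ in $C$. By homotopy extension, deform $g_i$ within $V_i$ so that the boundary sphere runs through the self-homotopy $-c'_i$. Following the old homotopies by these, all the new classes $c_a$ belong to the $F$--invariant subgroup $I_G$. Equation \eqref{flow} for the new maps gives $\iota_*\delta_v\in I_G$. Applying $r_v$ and \eqref{tracks}, we get $\delta_v\in I_{\{v\}}$.
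\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
(i) The inequality was proved above. In the case of equality, Proposition~\ref{top} allows $g$ to be deformed until it restricts to $\gamma$. This gives a homotopy equivalence of Seifert diagrams, and $V'$ is isotopic to $V$ by Proposition~\ref{surgery}. The converse is clear.

(ii) Assume (a). Part (i), applied to both surfaces, gives $c(V)=c(V'')$ and then (b). Evidently (b) implies (a) and (c), and (c) implies (b) by Proposition~\ref{surgery}.
\end{proof}

\begin{example}\label{borromean}
Let $n=4$, and let each $V_i$ be a boundary connected sum of $m\geqslant9$ punctured copies of $S^2\times S^3$. Embed $V$ with a generic Seifert module which has only scalar endomorphisms in each degree, so that its graded automorphism group is finite. The last condition only excludes a proper subvariety of $\A$. For $Z=U$ or $V_i$ there is Whitehead's exact sequence
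$$0\to\Gamma(H_2(Z))\to\pi_3(Z)\to H_3(Z)\to0.$$
Tie the cores of three of the $\mu m$ $3$--handles into Borromean rings. This adds to the push-offs of each core the Whitehead product of the meridians of the other two, up to sign \cite{Ha}. It changes neither the Seifert matrices nor the suspensions of the face maps. By repeating the operation, the maps $f^\pm$ on $\pi_3$ can both be changed by any element $t$ of a group of homomorphisms $H_3(V)\to\Gamma(H_2(U))$ of rank $\binom{\mu m}{3}$.

An isomorphism of the diagrams of groups $\pi_3$ which is the identity on homology is given by homomorphisms $u\colon H_3(U)\to\Gamma(H_2(U))$ and $u_i\colon H_3(V_i)\to\Gamma(H_2(V_i))$. It changes $t$ on $H_3(V_i)$ by $uf_i^\pm-\Gamma(f_i^\pm)u_i$. This must be the same for both signs, so $u$ is determined by the $u_i$. The indeterminacy of $t$ thus has rank at most $\mu m\binom{m+1}{2}<\binom{\mu m}{3}$. So there are infinitely many isotopy classes of surfaces, and by Theorem~\ref{thm2} they bound infinitely many different links.
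\end{example}

\section{The torsion of a simple link}\label{torsion}

Let $n=2q-1$ with $q\geqslant3$. A \emph{Seifert form} $(P,e,J)$ is a Seifert $\Z$--module with a unimodular $(-1)^q$--symmetric form $J=\bigoplus J_i$ satisfying \eqref{adjoint}. If $x\in P_i$ is an indivisible element killed by one of the face maps, then $J(x,x)=0$ and $x^\perp/\Z x$ is a Seifert form of smaller rank. This \emph{reduction} is the inverse of an elementary enlargement of the Seifert matrix. It changes neither the covering nor the Witt class.

We use two known results.
\begin{itemize}
\item[(L)] Every Seifert form comes from a $(q-1)$--connected Seifert surface. Simple links whose forms are related by isomorphisms and reductions are isotopic (Liang \cite{Li}).
\item[(S)] The category $\Bla(\Q)$ is the quotient of the category of Seifert $\Q$--modules by the Serre subcategory of modules with zero covering. So it is abelian, its objects have finite length, and the covering of a simple module is simple or zero. Its Witt group is the direct sum of the Witt groups of the endomorphism rings of the self-dual simple objects, and it receives a cobordism invariant of $F$--links (Sheiham \cite{Sh}).
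\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm3}]
(i) Let $(P,e,J)$ be the given form of $\ell$. Changing the bases for both links by the same automorphism, we may assume that the basis for $\ell$ is the one determined by its Seifert surface. A simple Seifert module of dimension $>1$ is taut, since the failure of either condition gives a $1$--dimensional submodule or quotient. So $P\otimes\Q$ is taut, and its covering is a nonzero simple object.

Choose a $(q-1)$--connected Seifert surface for $\ell'$ inducing its basis \cite{Gu,Li}. Reduce its form as far as possible, obtaining $(P',e',J')$. The face maps of $P'$ are injective, so $P'\otimes\Q$ is taut by the duality noted in Section~\ref{density}. The coverings of $P\otimes\Q$ and $P'\otimes\Q$ have the same class in $K_0(\Bla(\Q))$. By the Jordan--H\"older theorem they are isomorphic. Proposition~\ref{local} now gives $P'\otimes\Q\cong P\otimes\Q$.

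Scale this isomorphism so that $P'\subseteq P$ and $P'\not\subseteq pP$ for every prime $p$. The image of $P'$ in the simple module $P/pP$ is nonzero, and hence everything. So $P'=P$ and $e'=e$. Write $J'(x,y)=J(x,uy)$. The automorphism $u$ commutes with the projections, and by \eqref{adjoint} with $e$. By Schur's lemma over $\overline\Q$ it is a scalar, so $u=\pm1$. The form of $-\ell$ is $(P,e,-J)$, and (L) applies.

(ii) The links are cobordant as $F$--links, for the given basis of $\ell$ and a suitable basis of $\ell'$. Their rational Blanchfield modules are simple, a property which does not depend on the basis. A form on a simple module has rank one over the endomorphism ring, and so is nonzero in its summand of the Witt group. By (S) the two modules are isomorphic. The argument for (i) then shows that the reduced form of $\ell'$ is $(P,e,\pm J)$. The summand in question is the Witt group of $\Q$, in which $\langle1\rangle\neq\langle-1\rangle$. So the sign is $+$, and the links are isotopic by (L).
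\end{proof}

\end{document}
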